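\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fd}{\D^{\mathrm{fd}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
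\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\title{Smooth Koszul duals over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a perfect field, Plogmann identified the Koszul duals of proper connective dg algebras of bounded amplitude with the smooth coconnective dg algebras satisfying certain finiteness and generation conditions. We extend this correspondence to all fields. The Koszul dual of $A$ is smooth if and only if the Hochschild cohomology of the semisimple quotient of $A$ restricts to zero on $A$ in all large degrees. We also replace the generation condition by a vanishing condition on the dual of the diagonal bimodule. Finally, we show that there is no effective criterion: over every imperfect field, smoothness of the bounded derived category is undecidable for local algebras with radical cube zero.
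\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$. The bounded derived category of a finite-dimensional algebra is generated by the simple modules, so it is determined by their derived endomorphism algebra. More generally, let $A$ be a proper connective dg algebra, meaning that $H^*(A)$ is finite-dimensional and vanishes in positive degrees. Its \emph{semisimple quotient} and its \emph{Koszul dual} are
\[S\coloneqq H^0(A)/\rad H^0(A),\qquad A^!\coloneqq\REnd_A(S).\]
The dg algebra $E=A^!$ is \emph{positive}, by which we mean that $H^i(E)=0$ for $i<0$ and that $H^0(E)$ is finite-dimensional and semisimple. We are concerned with the question of which positive dg algebras arise in this way, and with the role that homological smoothness plays in the answer.

Write $\per(E)^{(-d,0]}$ for the extension closure of the direct summands of $E,E[1],\dots,E[d-1]$. This subcategory of $\per(E)$ is called \emph{$1$-generated} if every morphism of degree $n\geq1$ between two of its objects is a composite of $n$ morphisms of degree one between its objects. Our starting point is the main theorem of \cite{Plo26}.

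\begin{theorem}[{Plogmann \cite[Thm.~1.2]{Plo26}}]\label{thm:source}
Assume that $k$ is perfect, and let $d\geq1$. Up to quasi-isomorphism, $A\mapsto A^!$ is a bijection from the proper connective dg algebras with cohomology in degrees $(-d,0]$ to the smooth, locally finite, positive dg algebras $E$ for which $\per(E)^{(-d,0]}$ is $1$-generated.
\end{theorem}

This statement fails over every imperfect field, because a finite inseparable field extension is its own Koszul dual and is not smooth. One might try to repair it by requiring $S$ to be separable, but then some smooth dg algebras are missed. For example, if $k$ has characteristic $p$ and $t\in k\setminus k^p$, then $k[x]/(x^p-t)^2$ has a smooth Koszul dual (Example~\ref{ex:local}). The correct condition is the following one.

\begin{defi}\label{def:nilsep}
A proper connective dg algebra $A$ is \emph{nil-separable} if the restriction map in Hochschild cohomology
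\[\rho_A\colon\HH^*(S)\longrightarrow\HH^*(A,S)\]
annihilates some power of each class in $\HH^2(S)$.
\end{defi}

Equivalently, $\rho_A$ vanishes in all sufficiently large degrees (Theorem~\ref{thm:criterion}). Over a perfect field $\HH^{>0}(S)=0$, so the condition always holds. Hence our main result contains Theorem~\ref{thm:source}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:mainIntro}
Let $k$ be any field and $d\geq1$. Up to quasi-isomorphism, $A\mapsto A^!$ is a bijection between:
\begin{enumerate}
\item nil-separable proper connective dg algebras $A$ with cohomology in degrees $(-d,0]$;
\item smooth positive dg algebras $E$ with $\Ext^i_{E^e}(E,E^e)=0$ for all $i\leq-d$.
\end{enumerate}
A smooth positive dg algebra is automatically locally finite, and it satisfies the vanishing condition in \textup{(2)} if and only if $\per(E)^{(-d,0]}$ is $1$-generated.
\end{theorem}

In Theorem~\ref{thm:main} we also show that ``nil-separable'' can be deleted from (1) if smoothness in (2) is understood relative to $H^0(E)$. For $d=1$ the vanishing condition says that the bimodule dual of $E$ is coconnective.

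Definition~\ref{def:nilsep} does not say which power has to be tested. One would like to have a bound in terms of $\dim_kA$, or a criterion that can be read off from the multiplication table. We prove that neither exists.

\begin{theorem}[Theorem~\ref{thm:encoding} and Corollary~\ref{cor:undecidable}]\label{thm:undecIntro}
Let $S$ be a finite-dimensional semisimple algebra that is not separable. From a finite presentation of a $k$-algebra $R$ one can construct a finite-dimensional algebra $A$ with $A/\rad A=S$ and $\rad^3A=0$ such that
\[A^!\text{ is smooth}\iff R=0.\]
Consequently, over any imperfect field, no algorithm decides whether the bounded derived category of a finite-dimensional algebra is smooth.
\end{theorem}

Undecidability already occurs for local algebras whose residue field is purely inseparable of degree $p$. For these the exponent $3$ is optimal: if $\rad^2A=0$, then $A^!$ is smooth exactly when $A\to S$ has no algebra section (Proposition~\ref{prop:radtwo}).

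\subsection{Context and earlier work}
Koszul duality for dg algebras goes back to \cite{Kel94}. We use it in the form established by Fushimi \cite{Fus24} for locally finite dg algebras over any field. From this, Plogmann derived a version of Theorem~\ref{thm:source} over any field in which smoothness is replaced by the weaker condition $\fd(E)\subseteq\per(E)$; see Theorem~\ref{thm:Plogmann}. We take this as an input. The automatic local finiteness and the vanishing condition in Theorem~\ref{thm:mainIntro} are fairly short consequences of Fushimi's results. Our principal contributions are the exact criterion for smoothness and Theorem~\ref{thm:undecIntro}.

Elagin, Lunts and Schn\"urer proved that $A^!$ is smooth if $A$ is a finite-dimensional algebra and $S$ is separable \cite{ELS20}, which answered a question of Iyama. For proper connective dg algebras over perfect fields, smoothness is due to Kuznetsov and Shinder \cite[Prop.~6.9]{KS25}; see also \cite[Prop.~6.12]{Goo24}. The failure for inseparable field extensions is recorded in \cite[Rem.~4.20]{LS16}. The method of proving smoothness by building a dualizing bimodule from external tensor products is taken from \cite{LS16,ELS20}.

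Our use of degree two operators and their Koszul objects follows the theory of support varieties \cite{AB00,BIK08} and rests on Gulliksen's finiteness theorem \cite{Gul74}. The lifting argument in Section~\ref{sec:deciding} is modelled on Eisenbud's construction of these operators \cite{Eis80} and on the passage from Clifford modules to matrix factorizations \cite{BEH87}. Other undecidable problems about dg algebras can be found in \cite{Ani85,MR26,Riv26}.

\section{Preliminaries}

\subsection{Conventions}
Unadorned tensor products are over $k$, and $(-)^\vee=\Hom_k(-,k)$. Modules are right modules unless we say otherwise. For a dg algebra $B$ we write $\D(B)$ for the derived category, $\per(B)=\thick(B)$ for the perfect modules, and $\fd(B)$ for the modules with finite-dimensional total cohomology. The derived category of $B$-$B'$-bimodules is $\D(B,B')\coloneqq\D(B^{\op}\otimes B')$, and $B^e\coloneqq B^{\op}\otimes B$. We call $B$ \emph{smooth} if $B\in\per(B^e)$, and \emph{locally finite} if each $H^i(B)$ is finite-dimensional.

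Connective dg algebras $A$ are taken to be non-zero and concentrated in non-positive degrees. Thus there is a morphism $\pi\colon A\to S$ to the semisimple quotient, and $\D(A)$ has the standard $t$-structure. Since $\fd(A)=\thick(S)$ and smoothness is Morita invariant, $A^!$ is smooth if and only if the dg enhancement of $\fd(A)$ is smooth.

A finite-dimensional semisimple algebra $S$ is symmetric, that is, $S^\vee\cong S$ as bimodules. Hence $S^e$ is symmetric as well. In particular it is self-injective, and every simple $S$-bimodule embeds into the free bimodule $S\otimes S$. Over a self-injective algebra, a module of finite projective dimension is projective. So $S$ is smooth if and only if it is separable.

\subsection{Koszul duality}
The following two results hold over any field.

\begin{theorem}[{Fushimi \cite[Thm.~B and \S3.2]{Fus24}}]\label{thm:Fushimi}\leavevmode
\begin{enumerate}
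\item Let $A$ be locally finite and connective, and let $E=A^!$. The functor $\RHom_A(-,S)\colon\per(A)^{\op}\to\D(E^{\op})$ is fully faithful. In particular, $H^i(A)\cong\Hom_{\D(E^{\op})}(S,S[i])$ for all $i$.
\item If $E$ is positive and $\fd(E)$ is $\Hom$-finite, then $E$ is locally finite.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Plogmann \cite[Thms.~4.4 and 4.9]{Plo26}}]\label{thm:Plogmann}
Up to quasi-isomorphism, $A\mapsto E=A^!$ is a bijection from the proper connective dg algebras to the locally finite positive dg algebras with $\fd(E)\subseteq\per(E)$. The cohomology of $A$ lies in degrees $(-d,0]$ if and only if $\per(E)^{(-d,0]}$ is $1$-generated.
\end{theorem}

\subsection{Hochschild cohomology of semisimple algebras}
Let $S$ be finite-dimensional and semisimple, and let $B$ be a dg algebra. The algebra $\HH^*(S)=\Ext^*_{S^e}(S,S)$ is graded-commutative. A class $\chi\in\HH^{2n}(S)$ gives morphisms
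\[\chi_M\coloneqq\chi\otimes_SM\colon M\longrightarrow M[2n],\qquad M\in\D(S,B).\]
They are natural in $M$ and multiplicative in $\chi$, and they are compatible with shifts and with restriction along morphisms $B'\to B$.

If $S$ is the semisimple quotient of $A$ and $X$ is an $S$-bimodule, adjunction gives
\[\HH^n(A,X)=\Hom_{\D(A,A)}(A,X[n])\cong\Hom_{\D(S,A)}(S,X[n]).\]
Under this identification, the restriction $\HH^*(S,X)\to\HH^*(A,X)$ is induced by the restriction functor $\D(S,S)\to\D(S,A)$. In particular, $\rho_A(\chi)$ is the action of $\chi$ on the object $S\in\D(S,A)$.

\begin{lemma}\label{lem:torsion}
Let $\chi\in\HH^2(S)$, $U\in\D(S^{\op})$ and $Y\in\D(B)$. Then $\chi$ acts nilpotently on every object of $\thick(U\otimes Y)\subseteq\D(S,B)$.
\end{lemma}

\begin{proof}
The complex $U$ is a direct sum of shifts of left $S$-modules. On each of them $\chi$ acts by zero, since $\Ext^2_{S^{\op}}$ vanishes. Hence $\chi_U=0$ and $\chi_{U\otimes Y}=\chi_U\otimes Y=0$. If $\chi^a$ and $\chi^b$ vanish on the outer terms of a triangle, then by naturality $\chi^{a+b}$ vanishes on the middle term. Nilpotence also passes to shifts and direct summands.
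\end{proof}

We need the following case of Gulliksen's theorem. For the description of his operators as Yoneda products, see \cite{Eis80,AS98}.

\begin{theorem}[\cite{Gul74}]\label{thm:Gulliksen}
Let $C$ be an Artinian local complete intersection with residue field $Z$. There are commuting classes $t_1,\dots,t_s\in\Ext^2_C(Z,Z)$ such that $\Ext^*_C(Z,X)$ is a finitely generated $Z[t_1,\dots,t_s]$-module for every finitely generated $C$-module $X$.
\end{theorem}

\begin{lemma}\label{lem:finite}
Let $\chi_1,\dots,\chi_r$ be a $k$-basis of $\HH^2(S)$.
\begin{enumerate}
\item For every finite-dimensional $S$-bimodule $X$, the $k[\chi_1,\dots,\chi_r]$-module $\Ext^*_{S^e}(S,X)$ is finitely generated.
\item Let $n\geq1$. In $\D(S,S)$ put $K_0=S$ and $K_i=\cone\big((\chi_i^n)_{K_{i-1}}\big)$ for $1\leq i\leq r$. Then $K_r\in\per(S^e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Treating the simple factors separately, we may assume that $S$ is simple. Let $Z$ be its centre and $m=\dim_ZS$. As a finite field extension of $k$, the field $Z$ has a presentation $k[x_1,\dots,x_s]/(f_1,\dots,f_s)$. So the local factors of the Artinian ring $Z\otimes Z=Z[x_1,\dots,x_s]/(f_1,\dots,f_s)$ are complete intersections. Let $C$ be the factor through which the multiplication $Z\otimes Z\to Z$ passes, and let $\Gamma=S^e\otimes_{Z\otimes Z}C$ be the corresponding factor of $S^e$.

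The $C$-algebra $\Gamma$ is free of rank $m^2$, and $\Gamma\otimes_CZ=S^{\op}\otimes_ZS\cong M_m(Z)$. Matrix units lift along nilpotent ideals, so we obtain a homomorphism $M_m(C)\to\Gamma$. It is surjective by Nakayama's lemma, and hence bijective. The resulting Morita equivalence takes the simple $\Gamma$-module $S$ to the $C$-module $Z$. Theorem~\ref{thm:Gulliksen} now gives the claim, since $Z$ is finite over $k$ and the $t_j$ correspond to classes in $\HH^2(S)$.

(2) Let $X=S^e/\rad S^e$ and $H_i=\Ext^*_{S^e}(K_i,X)$. Up to shifts, the $k[\chi_1,\dots,\chi_r]$-module $H_i$ is an extension of the kernel of $\chi_i^n$ on $H_{i-1}$ by its cokernel. By (1) and induction, $H_i$ is finitely generated and annihilated by powers of $\chi_1,\dots,\chi_i$. Thus $H_r$ is finite-dimensional. This means that the minimal projective resolution of $K_r\in\D^b(\Mod S^e)$ is bounded.
\end{proof}

\section{Koszul duality for bimodules}

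In this section we describe the diagonal bimodule of $A^!$ in terms of $A$. We begin with the relative form of smoothness mentioned in the introduction.

Let $E$ be positive, $S=H^0(E)$ and $E_0=\tau^{\leq0}E$. Using the morphisms $S\xleftarrow{\ \simeq\ }E_0\to E$, we define the induction functor
\[I\colon\D(S,S)\longrightarrow\D(E,E),\qquad I(X)=E\Lotimes_{E_0}X\Lotimes_{E_0}E.\]
Since $S$ is semisimple, $H^*(IX)\cong H^*(E)\otimes_SH^*(X)\otimes_SH^*(E)$.

\begin{defi}
A positive dg algebra $E$ is \emph{relatively smooth} if its diagonal bimodule lies in the thick subcategory generated by the objects $I(X)$, where $X$ runs through the finite-dimensional $H^0(E)$-bimodules.
\end{defi}

As $I(S\otimes S)$ is the free bimodule, smoothness implies relative smoothness. The converse holds if $S$ is separable, because $S^e$ is then semisimple.

\begin{lemma}\label{lem:relsmooth}
A relatively smooth positive dg algebra $E$ is locally finite and satisfies $\fd(E)\subseteq\per(E)$.
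\end{lemma}

\begin{proof}
Let $M\in\fd(E)$. Then $M\cong M\Lotimes_EE$ lies in the thick subcategory generated by the objects $(M\Lotimes_{E_0}X)\Lotimes_{E_0}E$ with $X$ finite-dimensional. These are perfect, because $M\Lotimes_{E_0}X\in\fd(E_0)=\per(E_0)$. Hence $\fd(E)\subseteq\per(E)$. In particular $\fd(E)$ is $\Hom$-finite, and Theorem~\ref{thm:Fushimi}(2) applies.
\end{proof}

Now let $A$ be proper and connective. Choose a semi-free resolution $P\to S$ over $A$ and put $E=\End_A(P)$. Then $E$ represents $A^!$, and $H^0(E)=S$ acts on $H^0(P)=S$ by left multiplication. The complex
\[T\coloneqq P^\vee\otimes P\]
has commuting outer actions of $A$ and inner actions of $E$, which make it an $E^e$-$A^e$-bimodule. It defines an adjoint pair
\[L=-\Lotimes_{E^e}T\colon\D(E^e)\rightleftarrows\D(A^e)\colon G=\RHom_{A^e}(T,-).\]
In $\D(A^e)$ we have $T\cong S^\vee\otimes S\cong S\otimes S$.

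\begin{prop}\label{prop:bimodules}
With this notation:
\begin{enumerate}
\item The unit $E^e\to GT$ is an isomorphism, and $G(A^\vee)$ is the diagonal bimodule $E$.
\item $E$ is smooth if and only if $A\in\thick(S\otimes S)$ in $\D(A^e)$.
\item $GX\cong IX$ for every finite-dimensional $S$-bimodule $X$, and $E$ is relatively smooth.
\item $\inf\{i:\Ext^i_{E^e}(E,E^e)\neq0\}=\inf\{i:H^i(A)\neq0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $A$ is connective and locally finite, $S$ and $S^\vee$ have semi-free resolutions over $A$ and $A^{\op}$ with generators in non-positive degrees, finitely many in each degree. Computing with them shows that the K\"unneth map
\[\REnd_{A^{\op}}(P^\vee)\otimes\REnd_A(P)\longrightarrow\REnd_{A^e}(T)\]
is a quasi-isomorphism. So is $E^{\op}\to\REnd_{A^{\op}}(P^\vee)$, because $(-)^\vee$ is a duality between $\fd(A)$ and $\fd(A^{\op})$. This proves the first claim. For the second, we have isomorphisms in $\D(E^e)$
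\[G(A^\vee)\cong(T\Lotimes_{A^e}A)^\vee\cong(P\otimes_AP^\vee)^\vee\cong\Hom_A(P,P^{\vee\vee})\cong E.\]

(2) We claim that, for $Y\in\fd(A^e)$, the module $GY$ is perfect if and only if $Y\in\thick(T)$. One direction follows from (1). Suppose that $GY$ is perfect. Then $LGY\in\thick(T)$, so the cone $Y'$ of the counit $LGY\to Y$ lies in $\fd(A^e)$. By (1) the unit is invertible on $\per(E^e)$, whence $GY'=0$. If $Y'\neq0$, let $H^m(Y')$ be its lowest non-zero cohomology. It contains a non-zero element that is annihilated by $\rad H^0(A)$ on both sides. Therefore
\[H^m(GY')=\Hom_{H^0(A)^e}(S\otimes S,H^m(Y'))\neq0,\]
a contradiction. So $Y\cong LGY$, and the claim follows.

By the claim and (1), $E$ is smooth if and only if $A^\vee\in\thick(S\otimes S)$. It remains to apply the duality $(-)^\vee$ of $\fd(A^e)$, which fixes $S\otimes S$.

(3) The dg algebras $E_0^e$ and $A^e$ are concentrated in non-positive degrees, and $T$ has cohomology only in degree zero. Hence $T\cong S^\vee\otimes S$ in $\D(E_0^e,A^e)$, and
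\[LIX\cong X\Lotimes_{E_0^e}T\cong S^\vee\otimes_SX\otimes_SS\cong X.\]
We show that the unit $\eta_X\colon IX\to GLIX$ is invertible. Both its source and its target have cohomology in non-negative degrees, for every finite-dimensional bimodule $X$. Since $S^e$ is self-injective, truncating an injective resolution gives, for every $n\geq1$, a triangle
\[X'[-n]\longrightarrow X\longrightarrow J\longrightarrow X'[1-n]\]
with $J\in\per(S^e)$ and $X'$ a finite-dimensional bimodule. For $i<n-1$ it identifies $H^i(\eta_X)$ with $H^i(\eta_J)$. The latter is invertible, because $IJ$ is perfect. As $n$ is arbitrary, $IX\cong GX$.

The truncations of $A^\vee$, followed by composition series of its cohomology bimodules, exhibit $A^\vee$ as a finite iterated extension of shifts of finite-dimensional $S$-bimodules. Applying $G$ shows that $E$ is relatively smooth.

(4) Put $Y=LE=P^\vee\Lotimes_EP$. Then $Y^\vee\cong\RHom_{E^{\op}}(P,P)$, so $H^i(Y)^\vee\cong H^{-i}(A)$ by Theorem~\ref{thm:Fushimi}(1). If $-m$ is the lowest degree of $H^*(A)$, then $m$ is the highest degree of $H^*(Y)$. By (1) and adjunction,
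\[\Ext^i_{E^e}(E,E^e)\cong\Hom_{\D(A^e)}(Y,(S\otimes S)[i]).\]
This vanishes for $i<-m$. For $i=-m$ it equals $\Hom_{H^0(A)^e}(H^m(Y),S\otimes S)$. This is non-zero, since $H^m(Y)$ has a simple quotient, which is an $S$-bimodule and thus embeds into $S\otimes S$.
\end{proof}

\section{Nil-separable dg algebras}

We now determine when the Koszul dual is smooth, and deduce the main theorem.

\begin{theorem}\label{thm:criterion}
For a proper connective dg algebra $A$ with semisimple quotient $S$, the following conditions are equivalent:
\begin{enumerate}
\item $A^!$ is smooth.
\item $A$ is nil-separable.
\item The map $\rho_A\colon\HH^n(S)\to\HH^n(A,S)$ is zero for $n\gg0$.
\item $S\in\thick(S\otimes S)$ in $\D(S,A)$.
\item $\fd(A^e)=\thick(S\otimes S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\chi_1,\dots,\chi_r$ be a basis of $\HH^2(S)$.

(1)$\Rightarrow$(2): By Proposition~\ref{prop:bimodules}(2) we have $A\in\thick(S\otimes S)$. Applying $S\Lotimes_A-\colon\D(A,A)\to\D(S,A)$ gives
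\[S\in\thick\big((S\Lotimes_AS)\otimes S\big)\subseteq\D(S,A).\]
By Lemma~\ref{lem:torsion}, every class in $\HH^2(S)$ acts nilpotently on $S\in\D(S,A)$.

(2)$\Leftrightarrow$(3): By Lemma~\ref{lem:finite}(1), the image of $\rho_A$ is a finitely generated $k[\chi_1,\dots,\chi_r]$-module. If (2) holds, it is annihilated by a power of each $\chi_i$, so it is finite-dimensional. The converse is immediate.

(2)$\Rightarrow$(4): Choose $n$ such that $\rho_A(\chi_i^n)=0$ for all $i$, and restrict the objects $K_i$ of Lemma~\ref{lem:finite}(2) to $\D(S,A)$. If $K_{i-1}$ is a direct sum of shifts of $S$ in this category, then $\chi_i^n$ acts on it by zero, and so $K_i\cong K_{i-1}[2n]\oplus K_{i-1}[1]$. By induction, $K_r$ is a direct sum of $2^r$ shifts of $S$. On the other hand, $K_r$ is perfect over $S^e$, so its restriction lies in $\thick(S\otimes S)$.

(4)$\Rightarrow$(5): Let $X$ be a finite-dimensional $S$-bimodule. The endofunctor $X\otimes_S-$ of $\D(S,A)$ sends $S$ to $X$ and $S\otimes S$ to $X\otimes S$. The latter lies in $\add(S\otimes S)$, because $X$ is projective as a left $S$-module. Hence $X\in\thick(S\otimes S)$ in $\D(S,A)$, and by restriction also in $\D(A^e)$. These bimodules $X$ generate $\fd(A^e)$.

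(5)$\Rightarrow$(1): Since $A$ is proper, this follows from Proposition~\ref{prop:bimodules}(2).
\end{proof}

\begin{coro}\label{cor:injective}
Suppose that $\rho_A$ is injective, as is the case if $A\to S$ has a section. Then $A^!$ is smooth if and only if $S$ is separable.
\end{coro}

\begin{proof}
By injectivity, $A$ is nil-separable if and only if $S$ is. By Theorem~\ref{thm:criterion}, the latter means that $S^!=S$ is smooth.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be any field and $d\geq1$. Up to quasi-isomorphism, $A\mapsto A^!$ is a bijection between:
\begin{enumerate}
\item proper connective dg algebras $A$ with cohomology in degrees $(-d,0]$;
\item relatively smooth positive dg algebras $E$ with $\Ext^i_{E^e}(E,E^e)=0$ for all $i\leq-d$.
\end{enumerate}
It restricts to a bijection between the nil-separable dg algebras in \textup{(1)} and the smooth dg algebras in \textup{(2)}. Every relatively smooth positive dg algebra $E$ is locally finite, and it satisfies the vanishing condition in \textup{(2)} if and only if $\per(E)^{(-d,0]}$ is $1$-generated.
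\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bimodules}(3) and Lemma~\ref{lem:relsmooth}, the target of the bijection in Theorem~\ref{thm:Plogmann} is exactly the class of relatively smooth positive dg algebras. Let $E=A^!$ belong to it. By Proposition~\ref{prop:bimodules}(4), the vanishing condition holds if and only if $H^*(A)$ lies in degrees $(-d,0]$. By Theorem~\ref{thm:Plogmann}, this is equivalent to $1$-generation. Finally, $E$ is smooth if and only if $A$ is nil-separable, by Theorem~\ref{thm:criterion}.
\end{proof}

As smooth positive dg algebras are relatively smooth, this proves Theorem~\ref{thm:mainIntro}.

\section{Deciding smoothness}\label{sec:deciding}

In this section $A$ is an ordinary finite-dimensional algebra. We show that nil-separability can encode the triviality of any finitely presented algebra, and then that the resulting undecidability statement is optimal with respect to the Loewy length.

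\subsection{Algebras with radical cube zero}
We consider presentations of the form
\begin{equation}\label{eq:R}
R=k\langle z_1,\dots,z_n\rangle\Big/\Big(\sum_{i,l}q^j_{il}z_iz_l-c_j:\ 1\leq j\leq m\Big),\qquad q^j_{il},c_j\in k.
\end{equation}
For the question of whether $R=0$, this is no loss of generality. Given any finite presentation, we first introduce generators for subwords, so that all relations have degree at most two. We then add a generator $z_0$ with relations $z_0^2=1$ and $z_0z_i=z_iz_0$, and replace every linear term $z_i$ in the old relations by $z_0z_i$. The new presentation has the form \eqref{eq:R}. The substitution $z_i\mapsto z_0z_i$ for $i\geq1$ identifies the algebra it defines with $R\otimes k[z_0]/(z_0^2-1)$, which is zero if and only if $R$ is.

Let $S$ be finite-dimensional and semisimple. Choose normalized Hochschild cocycles $\theta_1,\dots,\theta_r\colon S\otimes S\to S$ whose classes $\chi_1,\dots,\chi_r$ generate $\HH^2(S)$ over the centre of $S$. Let
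\[A_0=S\oplus\bigoplus_{\nu=1}^r\bigoplus_{i=1}^nSa_{\nu i}\]
be the trivial square-zero extension of $S$ by $rn$ copies of the diagonal bimodule. Taking the coefficient of $a_{\nu i}$ defines a derivation $\xi_{\nu i}\colon A_0\to S$. Hence
\[\omega_{\nu j}=\sum_{i,l}q^j_{il}\,\xi_{\nu i}\cup\xi_{\nu l}-c_j\,\pi^*\theta_\nu\]
is a normalized $2$-cocycle on $A_0$ with values in $S$. We define
\[A=A_0\oplus\bigoplus_{\nu=1}^r\bigoplus_{j=1}^mSw_{\nu j}\]
as the square-zero extension of $A_0$ with cocycle $\sum\omega_{\nu j}w_{\nu j}$. Explicitly, for $s,s'\in S$ and $v$ any of the symbols $a_{\nu i},w_{\nu j}$, its product $*$ is given by
\begin{equation}\label{eq:product}
\begin{gathered}
s*s'=ss'-\sum_{\nu,j}c_j\theta_\nu(s,s')w_{\nu j},\qquad s*(s'v)=(sv)*s'=ss'v,\\
(sa_{\nu i})*(s'a_{\nu l})=\sum_jq^j_{il}\,ss'w_{\nu j},
\end{gathered}
\end{equation}
and all other products of summands vanish. The kernel of $\pi\colon A\to S$ has cube zero, so it is the radical of $A$.

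\begin{theorem}\label{thm:encoding}
Let $A$ be constructed from $S$ and \eqref{eq:R} as above.
\begin{enumerate}
\item If $R=0$, then $A$ is nil-separable.
\item If $R\neq0$, then $\rho_A$ is injective.
\end{enumerate}
In particular, if $S$ is not separable, then $A^!$ is smooth if and only if $R=0$.
\end{theorem}

\begin{proof}
The last assertion follows from (1) and (2) by Theorem~\ref{thm:criterion} and Corollary~\ref{cor:injective}. In both parts we use the cocycle identity
\begin{equation}\label{eq:cocycle}
s\,\theta_\nu(s',s'')-\theta_\nu(ss',s'')+\theta_\nu(s,s's'')-\theta_\nu(s,s')\,s''=0.
\end{equation}

(1) Fix $\nu$, put $u=\rho_A(\chi_\nu)$, and regard $\xi_i=\xi_{\nu i}$ as a derivation on $A$. The pullback of $\omega_{\nu j}$ to $A$ is, up to sign, the coboundary of the map that takes the coefficient of $w_{\nu j}$. So in the algebra $\HH^*(A,S)$, with its cup product, we have
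\begin{equation}\label{eq:relation}
\sum_{i,l}q^j_{il}[\xi_i][\xi_l]=c_ju\qquad(1\leq j\leq m).
\end{equation}
The map $\pi+\varepsilon\xi_i\colon A\to S[\varepsilon]/(\varepsilon^2)$ is an algebra homomorphism. Substitute three of its values into \eqref{eq:cocycle} and take the coefficient of $\varepsilon$. This shows that $\pi^*\theta_\nu\cup\xi_i-\xi_i\cup\pi^*\theta_\nu$ is the coboundary of
\[(a,b)\longmapsto\theta_\nu(\xi_ia,\pi b)+\theta_\nu(\pi a,\xi_ib).\]
Hence $u$ is central in the graded subalgebra $H$ generated by $u$ and the classes $[\xi_i]$. By \eqref{eq:relation}, there is a unital homomorphism $R\to H/(1-u)H$. As $R=0$, the element $1-u$ is invertible in $H$. The component of degree $2e$ of its inverse must be $u^e$, so $u$ is nilpotent. Since the even part of $\HH^*(S)$ is commutative and the $\chi_\nu$ generate $\HH^2(S)$ over $\HH^0(S)$, the algebra $A$ is nil-separable.

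(2) We lift a direct sum of shifted resolutions of $S$ from $S$ to $A$. For a graded left $S$-module $U$, let $\Xi_U$ be its graded algebra of $S$-linear endomorphisms. For a finite-dimensional algebra $B$, the graded algebra of $S$-$B$-bimodule endomorphisms of $U\otimes B$ is $\Xi_U\otimes B$, where $B$ acts by left multiplication. We extend $\theta_\nu$ to $\Xi_U\otimes S$ by
\[\theta_\nu(f\otimes s,f'\otimes s')=ff'\otimes\theta_\nu(s,s').\]
Then \eqref{eq:cocycle} holds for elements of $\Xi_U\otimes S$, and \eqref{eq:product} describes the product of $\Xi_U\otimes A$.

Let $(U\otimes S,\partial)$ be a free bimodule resolution of $S$, with $U$ free in each degree, and put $\tau_\nu=\theta_\nu(\partial,\partial)$. This is an endomorphism of degree two. Taking $s=s'=s''=\partial$ in \eqref{eq:cocycle} gives $\partial\tau_\nu=\tau_\nu\partial$. Let $V=R\otimes(U\oplus U[-1])$, with $z_i$ acting on $R$ by left multiplication. The elements
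\[\partial'=\id_R\otimes\begin{pmatrix}\partial&0\\0&-\partial\end{pmatrix},\qquad
\zeta_{\nu i}=z_i\otimes\begin{pmatrix}0&\tau_\nu\\1&0\end{pmatrix}\]
of $\Xi_V\otimes S$ have degree one and satisfy
\[\partial'^2=0,\qquad\partial'\zeta_{\nu i}+\zeta_{\nu i}\partial'=0,\qquad
\sum_{i,l}q^j_{il}\zeta_{\nu i}\zeta_{\nu l}=c_j\id_R\otimes\begin{pmatrix}\tau_\nu&0\\0&\tau_\nu\end{pmatrix}=c_j\theta_\nu(\partial',\partial').\]
Put $\delta=\partial'+\sum_{\nu,i}\zeta_{\nu i}a_{\nu i}\in\Xi_V\otimes A$. By \eqref{eq:product},
\[\delta*\delta=\partial'^2+\sum_{\nu,i}(\partial'\zeta_{\nu i}+\zeta_{\nu i}\partial')a_{\nu i}
+\sum_{\nu,j}\Big(\sum_{i,l}q^j_{il}\zeta_{\nu i}\zeta_{\nu l}-c_j\theta_\nu(\partial',\partial')\Big)w_{\nu j}=0.\]
Thus $F=(V\otimes A,\delta)$ is a bounded above complex of free $S$-$A$-bimodules, and in $\D(S,S)$ we have
\[F\Lotimes_AS=(V\otimes S,\partial')\cong R\otimes(S\oplus S[-1]).\]
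Since $R\neq0$, there is a split epimorphism $g\colon F\Lotimes_AS\to S$. Let $g'\colon F\to S$ be its adjoint in $\D(S,A)$. For $\chi\in\HH^e(S)$, the adjoint of $\chi\circ g$ is $\rho_A(\chi)\circ g'$. So $\rho_A(\chi)=0$ implies $\chi\circ g=0$, and hence $\chi=0$.
\end{proof}

\begin{rema}
Taking $R=0$ shows that every finite-dimensional semisimple algebra, separable or not, occurs as $H^0(E)$ for a smooth positive dg algebra $E$.
\end{rema}

From now on, let $k$ be imperfect of characteristic $p$. Fix $t\in k\setminus k^p$ and put $K=k[x]/(x^p-t)$. Then
\[K^e=K[y]/(y^p),\qquad y=1\otimes x-x\otimes1.\]

\begin{ex}\label{ex:local}
The space $\HH^2(K)$ is one-dimensional over $K$. The extension $k[x]/(x^p-t)^2\to K$ does not split, because every lift of $x$ has $p$-th power $x^p\neq t$. So for $S=K$ we may take $r=1$ and let $\theta=\theta_1$ be the negative of the cocycle of this extension. For $0\leq i,l<p$, this means $\theta(x^i,x^l)=-x^{i+l-p}$ if $i+l\geq p$, and $\theta(x^i,x^l)=0$ otherwise. We obtain
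\begin{equation}\label{eq:local}
A=\Lambda[x]\Big/\Big(x^p-t-\sum_jc_jw_j\Big),
\end{equation}
where $\Lambda$ has basis $1,a_1,\dots,a_n,w_1,\dots,w_m$, with $a_ia_l=\sum_jq^j_{il}w_j$ and all other products of the $a_i$ and $w_j$ equal to zero.
\begin{enumerate}
\item The presentation with no generators and the relation $0=1$ gives $A=k[x]/(x^p-t)^2$. Its Koszul dual is smooth. By Corollary~\ref{cor:injective}, the Koszul dual of $K[w]/(w^2)$ is not.
\item Consider the relations $z_1z_2=1$ and $z_2z_1=\lambda$, where $\lambda\in k$. They imply $z_1=\lambda z_1$, so $R\neq0$ exactly when $\lambda=1$. With $\Lambda=k\langle a,b\rangle/(a^2,b^2,aba,bab)$, the algebra
\[A_\lambda=\Lambda[x]/(x^p-t-ab-\lambda ba)\]
therefore has a smooth Koszul dual if and only if $\lambda\neq1$. The quotient $A_\lambda/\rad^2A_\lambda$ does not depend on $\lambda$.
\end{enumerate}
\end{ex}

The element $t$ is transcendental over $\mathbb F_p$, since finite fields are perfect. A multiplication table with entries in $\mathbb F_p[t]$ is thus a finite input, whatever the field $k$ is.

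\begin{coro}\label{cor:undecidable}
Consider the finite-dimensional local $k$-algebras $A$ with residue field $K$ and $\rad^3A=0$ that are given by multiplication tables with entries in $\mathbb F_p[t]$.
\begin{enumerate}
\item No algorithm decides whether $A^!$, or equivalently $\D^b(\Mod A)$, is smooth.
\item There is no computable function $N$ such that, for all nil-separable $A$ in this class, $\rho_A$ vanishes in all degrees at least $N(\dim_kA)$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Triviality of finitely presented algebras is known to be undecidable; we recall an argument. By the theorem of Markov and Post \cite{Pos47}, there is a finitely presented monoid $\mathsf M$ with unsolvable word problem. For words $u,v$, let $R_{u,v}$ be obtained from the monoid algebra $k\mathsf M$ by freely adjoining $\alpha,\beta$ subject to $\alpha(u-v)\beta=1$. If $u=v$ in $\mathsf M$, then $R_{u,v}=0$. Otherwise $u-v$ acts with infinite rank on the free module $(k\mathsf M)^{(\mathbb N)}$, which has countable dimension. There are then linear endomorphisms $\alpha,\beta$ of this space with $\alpha(u-v)\beta=\id$, so $R_{u,v}\neq0$.

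The passage to a presentation \eqref{eq:R} is effective and keeps the coefficients in $\mathbb F_p$. So we can compute from $u,v$ a multiplication table for \eqref{eq:local} with entries in $\mathbb F_p[t]$. By Theorem~\ref{thm:encoding}, the Koszul dual of this algebra is smooth if and only if $u=v$ in $\mathsf M$.

(2) Given such a function, an algebra constructed in (1) would be nil-separable if and only if the $N(\dim_kA)$-th cup power of $\pi^*\theta$ is a coboundary. This is a finite system of linear equations over $\mathbb F_p(t)$, so the word problem in $\mathsf M$ would be solvable.
\end{proof}

\subsection{Algebras with radical square zero}
For the residue field $K$, lowering the exponent in Corollary~\ref{cor:undecidable} makes the problem decidable: it reduces to the vanishing of one Hochschild class of degree two.

\begin{prop}\label{prop:radtwo}
Let $A$ be a finite-dimensional algebra with $A/\rad A=K$ and $\rad^2A=0$. Then $A^!$ is smooth if and only if $A\to K$ has no $k$-algebra section.
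\end{prop}

\begin{proof}
If there is a section, then $A^!$ is not smooth by Corollary~\ref{cor:injective}. Suppose that there is none, and put $C=K^e$ and $M=\rad A$. The class $c\in\HH^2(K,M)$ of the extension $A\to K$ is non-zero. Complete it to a triangle
\[Y\xrightarrow{\ g\ }K\xrightarrow{\ c\ }M[2]\longrightarrow Y[1]\]
in $\D^b(\Mod C)$. The pullback of the extension to $A$ splits, so $c$ restricts to zero in $\D(K,A)$. There $g$ becomes a split epimorphism, and hence so does $X\otimes_Kg$ for every $X\in\D(K,K)$. The same is then true of the tensor powers $g^{\otimes n}\colon Y^{\otimes_Kn}\to K$, which are composites of such morphisms. By Theorem~\ref{thm:criterion}(4), it suffices to show that some $g^{\otimes n}$ factors through an object of $\per(C)$.

Since $C$ is self-injective, $\D^b(\Mod C)/\per(C)$ is the stable module category of $C$ \cite{Ric89}, and $c$ remains non-zero in it. The product $\otimes_K$ descends to this quotient, because the tensor product of a bimodule with a free bimodule, in either order, is free. We have to show that $g^{\otimes n}$ vanishes in the quotient for large $n$. Its indecomposable objects are the modules $C/(y^a)$ with $1\leq a<p$. As $c\neq0$, the morphism $g$ is not a split epimorphism there. So it vanishes on all summands of $Y$ isomorphic to $K$, and it therefore factors through the projection $h\colon C/(y^2)\to K$.

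Let $X=C/(y^a)$ with $1\leq a<p$. A section of $X\otimes_Kh$ would have the form $v\mapsto v\otimes1+\nabla(v)\otimes y$, where $\nabla$ is left $K$-linear and
\[\nabla(vx)-\nabla(v)x=v\qquad(v\in X).\]
Taking traces over $K$ gives $p\mid a$, which is impossible. Since $X$ is indecomposable and not projective, there is no section in the stable category either. Hence $X\otimes_Kh$ lies in the radical of the stable category for every indecomposable object $X$, and so for every object $X$. This radical is nilpotent, because the category is $\Hom$-finite and has finitely many indecomposables. As $h^{\otimes n}$ is a composite of $n$ morphisms of the form $X\otimes_Kh$, it vanishes for large $n$, and then so does $g^{\otimes n}$.
\end{proof}

\begin{rema}
For a general inseparable semisimple quotient $S$, we do not know whether nil-separability is decidable among the algebras with radical square zero.
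\end{rema}

\end{document}
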